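\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rr}{range}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\BS}{BS}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{Distortion and complexity of a shift by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cyr, Franks, Kra, and Petite proved that a group with an exponentially distorted element cannot embed in the automorphism group of a zero entropy subshift, and that polynomial distortion forces a polynomial lower bound on complexity. We prove both results by exhibiting linearly independent functions on the shift. The entropy bound takes one paragraph and uses only the definitions. The polynomial bound, previously deduced from a partial solution of Nivat's conjecture, receives a short self-contained proof.
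\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\sigma)$ be a subshift, let $P_X(n)$ be its number of words of length $n$, and let $\Aut(X)$ be the group of homeomorphisms of $X$ commuting with $\sigma$. Every automorphism is a block code, and if it is distorted in $\Aut(X)$, then its powers are block codes of unusually small range. Cyr, Franks, Kra, and Petite~\cite{CFKP} discovered that this requires $X$ to have many words. Their main theorem~\cite[Theorem 3.8]{CFKP} states that if $\phi$ has infinite order and $\rr(\phi^m)\le R\log m$, then $X$ has entropy at least $1/(2R)$. In particular, the Baumslag--Solitar groups $\BS(1,n)$ with $n\ge2$ do not embed in $\Aut(X)$ when the entropy is zero, which answered a question from~\cite{DDMP}. Its polynomial counterpart~\cite[Theorem 4.4]{CFKP} states that $\rr(\phi^m)=O(m^{1/d})$, with $d>1$, forces $\liminf P_X(n)/n^{d+1}>0$.

The original proofs count patterns in the two-dimensional spacetime of $\phi$ and then invoke a periodicity theorem. For the entropy bound this is the theorem of Morse and Hedlund~\cite{MH}; Callard and Salo~\cite[Lemma 1.1]{CS} give the same argument in terms of the trace subshift. For the polynomial bound it is the difficult theorem of Cyr and Kra~\cite{CK}, that a coloring of $\Z^2$ with at most $mn/2$ patterns on some $m\times n$ rectangle is periodic. One could substitute the results toward Nivat's conjecture in~\cite{EKM}, \cite{QZ}, or~\cite{KS}, but each of these is again the main theorem of a paper.

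We use instead that $P_X(n)$ is the dimension of the space of functions of $n$ consecutive coordinates. For the entropy bound (Theorem~\ref{thm:entropy}), the functions $x\mapsto\phi^m(x)[0]$ are independent, and nothing more is needed: there is no auxiliary subshift and no periodicity theorem. The earlier proof was already short, and our independence argument is a linear counterpart of the one behind the Morse--Hedlund Theorem. The larger saving is in the polynomial bound (Theorem~\ref{thm:poly}), where we find a locally constant function $g$ such that all the functions $g\circ\sigma^i\phi^j$ are independent. The point is that $g$ need not be a coordinate. It may depend on any fixed window, and this freedom allows a product of two difference functions to take the place of the results on Nivat's conjecture.

Several ideas come from earlier work. The passage from low complexity to linear relations is due to Kari and Szabados~\cite{KS}, as is Lemma~\ref{lem:KS}, whose short proof we include. Kari and Moutot~\cite[Theorem 10]{KM} used the product of a horizontally periodic and a vertically periodic configuration to study the $4$-dot system, and this is the closest precedent we have located for Proposition~\ref{prop:free}. We also recall quadratic functions of a configuration being used in unrefereed work on Nivat's conjecture, for which we have no reference, and we claim no priority for that device.

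We include the consequences for exponentially distorted elements and for nilpotent groups (Corollaries~\ref{cor:zero} and~\ref{cor:nil}). The result on minimal shifts in~\cite[Theorem 4.10]{CFKP} rests on separate growth estimates, and we do not revisit it.

\section{Background on shifts}

\subsection{Automorphisms and their range}
We take the alphabet $\Sigma$ to be a finite set of positive integers. A \emph{shift} is a nonempty closed set $X\subset\Sigma^\Z$ with $\sigma X=X$, where $(\sigma x)[i]=x[i+1]$. For $\phi\in\Aut(X)$, the \emph{range} $\rr(\phi)$ is the least $r\ge0$ such that $x[-r],\dots,x[r]$ determine $\phi(x)[0]$. It is finite by compactness~\cite{H}, and $\rr(\phi\psi)\le\rr(\phi)+\rr(\psi)$. Since $\phi$ is determined by the function $x\mapsto\phi(x)[0]$, only finitely many automorphisms have range at most $r$.

\subsection{Complexity as a dimension}
The \emph{complexity} $P_X(n)$ is the number of words of length $n$ occurring in $X$, and the \emph{entropy} is $\htop(X)=\lim_n\frac1n\log P_X(n)$. For a finite interval $I\subset\Z$, let $V_I$ be the vector space of functions $X\to\Q$ depending only on the coordinates in $I$. The indicator functions of the words seen on $I$ form a basis, and so
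\begin{equation}\label{eq:dim}
\dim V_I=P_X(|I|).
\end{equation}

\section{Exponentially distorted subgroups}

\subsection{Distortion in groups}
For a finite symmetric subset $S$ of a group $G$, write $\ell_S$ for word length in $\langle S\rangle$. An element $g$ of infinite order is \emph{exponentially distorted} if $\ell_S(g^m)=O(\log m)$ for some such $S$ with $g\in\langle S\rangle$. An example is the element $a$ of $\BS(1,n)=\langle a,b\colon bab^{-1}=a^n\rangle$ for $n\ge2$, as one sees by iterating $a^{nk+j}=ba^kb^{-1}a^j$ with $0\le j<n$. The groups $\mathrm{SL}(k,\Z)$ with $k\ge3$ also contain such elements~\cite{LMR}.

For any homomorphism $\Phi\colon G\to\Aut(X)$, subadditivity of the range gives
\begin{equation}\label{eq:word}
\rr(\Phi(g)^m)\le\ell_S(g^m)\,\max_{s\in S}\rr(\Phi(s)).
\end{equation}

\subsection{The entropy obstruction}

\begin{thm}\label{thm:entropy}
Suppose that $\phi\in\Aut(X)$ has infinite order, that $R>0$, and that $\rr(\phi^m)\le R\log m$ for all sufficiently large $m$. Then
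\[
\htop(X)\ge\frac1{2R}.
\]
\end{thm}

\begin{proof}
Set $f_m(x)=\phi^m(x)[0]$. For large $r$ and $n=\lfloor e^{r/R}\rfloor$, the functions $f_0,\dots,f_n$ lie in $V_{[-r,r]}$. They are linearly independent. If not, some $f_k$ with $k\le n$ lies in the span $W$ of its predecessors. Since $f_m\circ\phi=f_{m+1}$, the space $W$ is preserved by composition with $\phi$, and so it contains $f_m$ for every $m\ge0$. Then the infinitely many positive powers of $\phi$ all have range at most $r$, which is impossible. By~\eqref{eq:dim},
\[
P_X(2r+1)\ge n+1>e^{r/R}.
\]
Take logarithms, divide by $2r+1$, and let $r\to\infty$.
\end{proof}

\begin{remark}
In~\cite{CFKP} the hypothesis is stated for every $m\ge1$. At $m=1$ it would force $\phi$ to have range zero, so we require it only for large $m$. This is also the form that~\eqref{eq:word} supplies.
\end{remark}

A group is \emph{almost simple} if each of its infinite normal subgroups has finite index.

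\begin{cor}\label{cor:zero}
Let $\htop(X)=0$, let $g\in G$ be exponentially distorted, and let $\Phi\colon G\to\Aut(X)$ be a homomorphism. Then $\Phi(g)$ has finite order, and so $\Phi$ is not injective. If $G$ is almost simple, then $\Phi(G)$ is finite.
\end{cor}

\begin{proof}
By~\eqref{eq:word} and Theorem~\ref{thm:entropy}, $\Phi(g)$ cannot have infinite order. Thus $\ker\Phi$ contains an infinite cyclic group, and in the almost simple case it has finite index.
\end{proof}

\section{Polynomial distortion and nilpotent groups}

\subsection{Periodicity and independence}
We begin with the finiteness observation underlying~\cite{MH}.

\begin{lemma}\label{lem:rec}
Let $T$ be a bijection of a set $\Omega$, and let $f$ be a function on $\Omega$ with finitely many values. If for some $k\ge0$ the function $f\circ T^k$ is determined by the functions $f\circ T^j$ with $0\le j<k$, then $f\circ T^p=f$ for some $p\ge1$.
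\end{lemma}

\begin{proof}
By induction, every $f\circ T^m$ with $m\ge0$ is determined by the same $k$ functions. Only finitely many maps $\Omega\to f(\Omega)$ have this property, so $f\circ T^m=f\circ T^{m+p}$ for some $m\ge0$ and $p\ge1$. Compose with $T^{-m}$.
\end{proof}

In particular, the shifts of a bounded nonperiodic sequence $\Z\to\Z$ are linearly independent, since a linear relation would express one shift in terms of earlier ones.

A \emph{configuration} is a bounded function $c\colon\Z^2\to\Z$. Its \emph{translates} are $(\tau^vc)(z)=c(z+v)$ for $v\in\Z^2$, and these define an action of the ring of Laurent polynomials $\sum q_v\tau^v$ with integer coefficients. Write $\Delta_v=\tau^v-1$, and note that $\Delta_v$ divides $\Delta_{kv}$ for $k\in\Z$. We call $c$ \emph{periodic} if $\Delta_vc=0$ for some $v\ne0$. We call it \emph{free} if the translates $\tau^vc$ are linearly independent over $\Q$, that is, if no nonzero Laurent polynomial annihilates $c$. Observe that for nonzero $u,v\in\Z^2$,
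\begin{equation}\label{eq:parallel}
\text{if $u,v$ are parallel and $\Delta_u\Delta_vc=0$, then $c$ is periodic.}
\end{equation}
Indeed, a nonzero common multiple $w$ of $u$ and $v$ satisfies $\Delta_w^2c=0$. Each sequence $k\mapsto c(z+kw)$ is then affine and bounded, hence constant.

\begin{lemma}[Kari \& Szabados~\cite{KS}]\label{lem:KS}
If a configuration $c$ is not free, then $\Delta_{v_1}\cdots\Delta_{v_k}c=0$ for some nonzero vectors $v_1,\dots,v_k$.
\end{lemma}

\begin{proof}
Suppose that $q=\sum_{v\in F}q_v\tau^v$ annihilates $c$. After multiplying by a monomial, we may assume that $0\in F$ and $q_0\ne0$. Set $q^{(n)}=\sum_{v\in F}q_v\tau^{nv}$ and $B=\max|c|\cdot\sum|q_v|$, so that $|q^{(n)}c|\le B$ for all $n$.

If $q^{(n)}c=0$ and $p>B$ is prime, then the congruence $q^{(np)}\equiv(q^{(n)})^p\pmod p$ shows that all values of $q^{(np)}c$ are divisible by $p$, and so $q^{(np)}c=0$. With $M=B!$, every prime factor of $1+jM$ exceeds $B$. Therefore
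\[
\sum_{v\in F}q_v\tau^v(\tau^{Mv})^jc=q^{(1+jM)}c=0\qquad\text{for all }j\ge0.
\]
Combining these identities gives $\sum_{v\in F}q_v\tau^vQ(\tau^{Mv})c=0$ for every polynomial $Q(Y)$ with coefficients in the Laurent ring. Take $Q(Y)=\prod_{w\in F\setminus\{0\}}(\tau^{Mw}-Y)$. Only the term $v=0$ survives, and it reads $q_0\prod_{w\in F\setminus\{0\}}\Delta_{Mw}\,c=0$.
\end{proof}

The next proposition replaces the theorem of Cyr and Kra.

\begin{prop}\label{prop:free}
Let $A$ be a ring of configurations, under pointwise operations, that is closed under translation. If $A$ contains a nonperiodic configuration, then it contains a free one.
\end{prop}

\begin{proof}
Let $c\in A$ be nonperiodic and not free. By Lemma~\ref{lem:KS}, there is a finite sequence $c,\ \Delta_{v_1}c,\ \Delta_{v_2}\Delta_{v_1}c,\ \dots$ ending in $0$. Let $e\in A$ be its last nonperiodic term. The following term is periodic, so
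\[
\Delta_u\Delta_ve=0
\]
for some nonzero $u,v$. By~\eqref{eq:parallel} these vectors are not parallel, and $\Lambda=\Z u+\Z v$ has finite index $N$ in $\Z^2$.

The configuration $a=\Delta_ue$ has period $v$. Hence, up to a shift of the index, the sequence $i\mapsto a(z+iu)$ depends only on the coset $z+\Lambda$. If these finitely many sequences were all periodic, then $\Delta_{ku}\Delta_ue=0$ for some $k\ge1$, contradicting~\eqref{eq:parallel}. So $\alpha(i)=a(z+iu)$ is nonperiodic for some $z$. By symmetry, $b=\Delta_ve$ has period $u$, and $\beta(j)=b(z'+jv)$ is nonperiodic for some $z'$.

The product $h=(\tau^za)(\tau^{z'}b)$ lies in $A$ and satisfies
\[
h(iu+jv)=\alpha(i)\beta(j).
\]
The shifts of $\alpha$ are linearly independent, as are those of $\beta$. Thus the functions $(i,j)\mapsto\alpha(i+k)\beta(j+l)$, for $k,l\in\Z$, are independent, and so the translates of $h$ by $\Lambda$ are independent.

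If $h$ were not free, Lemma~\ref{lem:KS} would give $\prod_i\Delta_{w_i}h=0$ with all $w_i\ne0$, and hence $\prod_i\Delta_{Nw_i}h=0$. Since $N\Z^2\subset\Lambda$ and the Laurent ring has no zero divisors, this would be a nontrivial relation among the translates of $h$ by $\Lambda$. So $h$ is free.
\end{proof}

\subsection{The complexity obstruction}
To apply the proposition we need an orbit with no period. The following lemma does the work of~\cite[Lemmas 4.2 and 4.3]{CFKP}, by essentially the same reasoning.

\begin{lemma}\label{lem:point}
If $\phi\in\Aut(X)$ has infinite order and $\rr(\phi^n)=o(n)$, then there is $x\in X$ such that $\sigma^i\phi^jx\ne x$ for all $(i,j)\ne(0,0)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rec} with $T=\phi$ and $f(x)=x[0]$. Since $\phi$ has infinite order, for every $k$ there are two points on which $f\circ\phi^j$ agrees for $0\le j<k$ and differs for $j=k$. Apply $\phi^k$ to these points and pass to a subsequential limit. We obtain $x,y\in X$ with $x[0]\ne y[0]$ and $\phi^j(x)[0]=\phi^j(y)[0]$ for all $j<0$. They cannot both have finite $\phi$-orbit, so we may assume that the $\phi$-orbit of $x$ is infinite. Then $x$ is not $\sigma$-periodic, because $\phi$ permutes the finitely many points of each $\sigma$-period.

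It remains to exclude $\phi^jx=\sigma^ix$ with $j>0$ and $i\ne0$. Choose $m$ such that $r=\rr(\phi^{jm})<|i|m$. Since $\phi^{jm}x=\sigma^{im}x$, the letters $x[t-r],\dots,x[t+r]$ determine $x[t+im]$ by a rule that does not depend on $t$. Lemma~\ref{lem:rec}, applied to $x$ as a function on $\Z$ with $T(t)=t+\operatorname{sign}(i)$ and $k=|i|m+r$, shows that $x$ is $\sigma$-periodic, a contradiction.
\end{proof}

\begin{thm}\label{thm:poly}
Suppose that $\phi\in\Aut(X)$ has infinite order and $\rr(\phi^n)=o(n)$. Set $\rho(n)=\max_{0\le j\le n}\rr(\phi^j)$. There is an integer $C\ge0$ such that
\begin{equation}\label{eq:main}
P_X\bigl(m+2\rho(n)+C\bigr)\ge m(n+1)\qquad\text{for all }m\ge1,\ n\ge0.
\end{equation}
In particular, if $\rr(\phi^n)=O(n^{1/d})$ for some $d>1$, then
\[
\liminf_{L\to\infty}\frac{P_X(L)}{L^{d+1}}>0.
\]
\end{thm}

\begin{proof}
Take $x$ from Lemma~\ref{lem:point}. As $g$ ranges over the functions $X\to\Z$ depending on finitely many coordinates, the configurations $\hat g(i,j)=g(\sigma^i\phi^jx)$ form a ring that is closed under translation. When $g(y)=y[0]$, a period $(i,j)$ of $\hat g$ would give $\sigma^i\phi^jx=x$, so this configuration is nonperiodic. By Proposition~\ref{prop:free}, some $\hat g$ is free. For this $g$, the functions $g\circ\sigma^i\phi^j$ are linearly independent on $X$.

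Choose $s$ with $g\in V_{[-s,s]}$. The $m(n+1)$ functions with $0\le i<m$ and $0\le j\le n$ lie in $V_I$, where $I=[-s-\rho(n),\,m-1+s+\rho(n)]$. By~\eqref{eq:dim}, this proves~\eqref{eq:main} with $C=2s$.

Finally, suppose that $\rho(n)\le Kn^{1/d}$ with $K>0$. For large $L$, take $n=\lfloor(L/4K)^d\rfloor$ and $m=\lfloor L/2\rfloor-C$. Then $m+2\rho(n)+C\le L$, and so
\[
P_X(L)\ge(\lfloor L/2\rfloor-C)\,(L/4K)^d.\qedhere
\]
\end{proof}

The condition $d>1$ is implicit in~\cite{CFKP}. It cannot be dropped, as $\phi=\sigma$ on a Sturmian shift shows.

The application to nilpotent groups is the usual commutator computation, as in~\cite[Lemma 4.6]{CFKP}. We use two standard facts. The torsion elements of a finitely generated nilpotent group form a finite normal subgroup. In a $d$-step nilpotent group, the commutator $[a_1,[a_2,\dots,[a_{d-1},a_d]\dots]]$ is a homomorphism in each variable and is not identically trivial.

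\begin{cor}\label{cor:nil}
Let $G\subset\Aut(X)$ be a finitely generated nilpotent group with torsion subgroup $T$. If $G/T$ is $d$-step nilpotent with $d\ge2$, then $\liminf_LP_X(L)/L^{d+1}>0$.
\end{cor}

\begin{proof}
Choose $a_1,\dots,a_d\in G$ whose iterated commutator $z$ is not in $T$, so that $z$ has infinite order. Given $n\ge1$, write $n$ in base $b=\lfloor n^{1/d}\rfloor+1$. This expresses $n$ as a sum of $d$ terms, each a product $m_1\cdots m_d$ of integers in $[0,b]$. Modulo $T$, the element $z^{m_1\cdots m_d}$ is the iterated commutator of $a_1^{m_1},\dots,a_d^{m_d}$, which is a word of length $O(b)$. Hence $\ell_S(z^n)=O(n^{1/d})$ for $S=T\cup\{a_1^{\pm1},\dots,a_d^{\pm1}\}$. Apply~\eqref{eq:word} and Theorem~\ref{thm:poly}.
\end{proof}

\section{An open question}

The factor $2$ in Theorem~\ref{thm:entropy} arises because the window $[-r,r]$ extends to both sides of the origin. We do not know whether it is needed.

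\begin{question}
Do the hypotheses of Theorem~\ref{thm:entropy} imply that $\htop(X)\ge1/R$?
\end{question}

\end{document}
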